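\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of simultaneous recovery of attenuation and source density in SPECT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holman and Richardson proved that, under a non-cancellation condition, the attenuated Radon transform determines both a piecewise constant attenuation and a piecewise $C^2$ source whose jumps lie on analytic curves with corners. We give a short proof. The jump of the attenuation across a curved boundary is read from a second difference of the data, and across a straight boundary from a ratio formed out of four one-sided limits. The proof needs only piecewise $C^1$ sources and allows cusps between the boundaries.
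\end{abstract}

\section{Introduction}

In two-dimensional Single Photon Emission Computed Tomography (SPECT), a source of density $f$ is observed through a medium with attenuation $a$. Both are bounded, compactly supported, real functions on $\R^2$. The data are modelled by the attenuated Radon transform
\begin{equation}\label{eq:R}
R_af(\x,\theta)=\int_{-\infty}^{\infty}f(\x+t\theta)\,e^{-Da(\x+t\theta,\theta)}\dd t,
\qquad
Da(\x,\theta)=\int_0^\infty a(\x+t\theta)\dd t,
\end{equation}
where $\x\in\R^2$ and $\theta\in\mathbb{S}^1$. Equivalently, the photon flux
\begin{equation}\label{eq:u}
u(\x,\theta)=\int_{-\infty}^0 f(\x+t\theta)\,e^{-\int_t^0a(\x+s\theta)\dd s}\dd t
\end{equation}
solves the transport equation $\theta\cdot\nabla u+au=f$, vanishes before the ray reaches the supports, and equals $R_af$ after the ray has left them.

The identification problem asks for both $a$ and $f$ given $R_af$. For known $a$ the source is determined, by work of Arbuzov, Bukhgeim and Kazantsev \cite{ABK} and Novikov \cite{Novikov}; see also the survey \cite{Finch}. The difficulty is therefore to find $a$, and some hypothesis is needed. The source $f=0$ reveals nothing about $a$, and there are also radial counterexamples \cite{Solmon,Stefanov}. Stefanov \cite{Stefanov} obtained local uniqueness results from a microlocal study of the linearised problem.

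Holman and Richardson studied attenuations with finitely many values, called multi-bang. They first treated nested convex regions \cite{HR20}. In \cite[Theorem 1]{HR} they proved uniqueness for general piecewise analytic regions and discontinuous sources, under a non-cancellation condition. Their proof computes the singularities of the first two angular derivatives of the data at a tangent line. It then analyses multiple and degenerate tangencies in order to locate the boundaries. Straight boundaries require an induction along each line, because the formula for one jump involves all the jumps further along the line. The tangent line formulas were recently applied to the imaging of nuclear fuel in \cite{PGET}. We know of no other proof of the theorem.

We keep two ideas from \cite{HR}: a curved jump of $a$ appears in the second term of the singularity at a tangent line, and a straight jump appears in the limits of the data as a line rotates onto the boundary. The proof is shortened in three ways.
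\begin{enumerate}
\item We compare two pairs with the same data on the union of their boundaries. One generic point on each arc then suffices, and multiple or degenerate tangencies need no analysis.
\item At a curved boundary, the singular part of the data is written exactly as an integral over one short chord. Both terms of the singularity come from a first order Taylor expansion of the integrand.
\item At a straight boundary, we use the limits along parallel lines as well as rotating ones. The source then cancels from a ratio, and no induction is needed.
\end{enumerate}
The second step uses the standard identity for the difference of two attenuated transforms, as in \cite{Stefanov}. Related expansions at tangent lines occur in the study of beam hardening \cite{Katsevich}.

Section \ref{sec:def} fixes definitions and notation. Section \ref{sec:main} states the theorem and proves it, with the local computations in subsection \ref{sec:local} and their application in subsection \ref{sec:jumps}. As in \cite{HR}, the last step is the injectivity of $R_a$ for known $a$. The appendix recalls its proof, in a form which covers discontinuous $a$.

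\section{Definitions and Notation}\label{sec:def}

\subsection{Preliminaries}\label{sec:prelim}

The following classes of functions are those of \cite{HR}.

\begin{defn}[Piecewise analytic boundary with corners]
A bounded open set $\Omega\subset\R^2$ has a piecewise analytic boundary with corners if, near each point of $\partial\Omega$ and in suitable Cartesian coordinates $(t,y)$ centred there, $\partial\Omega$ is given by $y=\varphi_1(t)$ for $t\le0$ and $y=\varphi_2(t)$ for $t\ge0$, with $\varphi_1,\varphi_2$ analytic near $0$. The point is a corner if $\partial\Omega$ is not an analytic curve near it.
\end{defn}

\begin{defn}[Multi-bang, p.a.b.\ $C^k$]
A function is p.a.b.\ $C^k$ if it is a finite sum $\sum_j f_j\chi_{\Omega_j}$, where $f_j\in C^k(\R^2)$ and the $\Omega_j$ are disjoint sets as above. It is multi-bang if the $f_j$ are constants. By a \emph{pair} $(a,f)$ we mean a multi-bang $a$ and a p.a.b.\ $C^1$ function $f$. We write $\mathcal{B}$ for the union of the boundaries of all the sets defining $a$ and $f$.
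\end{defn}

Let $\Gamma$ be $\mathcal{B}$, or the union of the sets $\mathcal{B}$ of two pairs. By compactness, $\Gamma$ is a finite union of arcs, each the graph over a closed interval of a function analytic near that interval. By the identity theorem, two such arcs meet in finitely many points and subarcs, and an arc which is not a segment has finitely many points of zero curvature. Call these points, the isolated intersection points and the ends of the arcs \emph{vertices}. They are finite in number and include all corners.

The rest of $\Gamma$ is a finite disjoint union of open analytic graphs, which we call \emph{edges}. Each edge is either \emph{straight} or \emph{curved}, the latter meaning that its curvature never vanishes. Near a point of an edge, $\Gamma$ coincides with that edge, and on each side of it $a$ is constant and $f$ is the restriction of a $C^1$ function. Either function may have zero jump across a given edge.

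\subsection{Notation}\label{sec:notation}

Put $\theta(\omega)=(\cos\omega,\sin\omega)$ and $\theta_\perp=\partial_\omega\theta$. To work near a directed line, with direction $\theta^*=\theta(\omega^*)$, we take Cartesian coordinates $(t,y)$ in which it is the $t$-axis and $\theta^*=(1,0)$. We write
\[
g(y)=R_af((0,y),\theta^*),\qquad a_\pm(t)=\lim_{y\to0^\pm}a(t,y),\qquad f_\pm(t)=\lim_{y\to0^\pm}f(t,y).
\]
An edge not contained in the axis meets it at most twice. Hence, for all but finitely many $t$, a small disc about $(t,0)$ meets $\Gamma$ at most in the axis, and $a_\pm(t)$, $f_\pm(t)$ are the limits under any approach to $(t,0)$ from $\pm y>0$. The flux and the attenuation factor along the two sides of the axis are
\begin{equation}\label{eq:upm}
u_\pm(l)=\int_{-\infty}^l f_\pm(t)\,e^{-\int_t^l a_\pm(s)\dd s}\dd t,
\qquad
E_\pm(l)=e^{-\int_l^\infty a_\pm(s)\dd s}.
\end{equation}

Suppose now that the axis is tangent to an edge at $\x^*=(l,0)$. The jumps at $\x^*$ are $[a]=a_+(l)-a_-(l)$ and $[f]=f_+(l)-f_-(l)$. For a continuous choice of normal, $[a]$ is constant along the edge. We set
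\begin{equation}\label{eq:N}
N(\x^*,\theta^*)=[f]-[a]\,\frac{u(\x^*,\theta((\omega^*)^-))+u(\x^*,\theta((\omega^*)^+))}{2},
\end{equation}
where $(\omega^*)^\pm$ denotes a one-sided limit in $\omega$. Reversing the $y$-axis only changes the signs of $[a]$, $[f]$ and $N$. A slightly tilted backward ray from $\x^*$ lies on one side of the axis, so by dominated convergence the two limits in \eqref{eq:N} are $u_+(l)$ and $u_-(l)$ in some order. Thus
\begin{equation}\label{eq:N2}
N=[f]-[a]\,\frac{u_+(l)+u_-(l)}{2}.
\end{equation}
If the axis contains no edge, then $u_+(l)=u_-(l)=u(\x^*,\theta^*)$.

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm}
Let $a$ be multi-bang and let $f$ be p.a.b.\ $C^1$. Suppose that, at all but finitely many points $\x^*$ of the edges across which $a$ jumps,
\begin{equation}\label{eq:nc}
N(\x^*,\theta^*)\neq0\quad\text{for at least one of the two unit tangents $\theta^*$.}
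\end{equation}
Then $R_af$ determines $a$ and $f$. That is, if $(\tilde a,\tilde f)$ satisfies the same hypotheses and $R_af=R_{\tilde a}\tilde f$, then $a=\tilde a$ and $f=\tilde f$ almost everywhere.
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1]{HR}. Up to sign, $N$ is the quantity in the non-cancellation condition of that theorem, which requires $N\ne0$ at every point of $\mathcal{B}$ other than a corner. That theorem also assumes that $f$ is p.a.b.\ $C^2$ and that there are no cusps between the boundaries of $a$ and $f$. The removal of the last assumption was anticipated in \cite[Remark 2]{HR}. Remark \ref{rem:rec} below explains how to reconstruct $a$ from the data.
\end{remark}

\subsection{Behaviour across boundaries}\label{sec:local}

Throughout this subsection $(a,f)$ is any pair and $\Gamma\supset\mathcal{B}$ is as in subsection \ref{sec:prelim}. Call a point of a curved edge \emph{simple} if its tangent line contains no vertex and meets $\Gamma$ transversally everywhere else.

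\begin{lemma}\label{lem:simple}
All but countably many points of a curved edge are simple.
\end{lemma}

\begin{proof}
A curved edge is a graph with non-vanishing curvature, so it has at most one tangent in each direction and can be parametrised by the tangent angle. Let $\x(\omega)$ be this parametrisation. Let $\z(\omega)$ be either a fixed vertex, or the point of a second curved edge at which the tangent is parallel to $\theta(\omega)$; the latter is defined for an open set of $\omega$. Since $\x'$ and $\z'$ are multiples of $\theta$,
\[
q=(\x-\z)\cdot\theta_\perp\quad\text{satisfies}\quad q'=-(\x-\z)\cdot\theta .
\]
As $\x\neq\z$, the zeros of $q$ are isolated and hence countable. These zeros are the angles for which the tangent at $\x(\omega)$ contains $\z(\omega)$. There are finitely many choices of $\z$, and a line tangent to a straight edge contains a vertex, so the lemma follows.
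\end{proof}

The next lemma takes the place of \cite[Lemma 1]{HR}.

\begin{lemma}\label{lem:curved}
Let $\x^*$ be a simple point with unit tangent $\theta^*$. Choose coordinates centred at $\x^*$ in which the edge is $y=\varphi(t)$, with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)>0$. For small $y>0$ let $t_1<0<t_2$ be the solutions of $\varphi(t)=y$ near $0$, and put $h=t_2-t_1$. Then, as $y\to0^+$,
\begin{equation}\label{eq:curved}
g(y)+g(-y)-2g(0)=c\,h-\tfrac12\,c\,[a]\,h^2+o(h^2),
\end{equation}
where $c=N(\x^*,\theta^*)\,e^{-Da(\x^*,\theta^*)}$.
\end{lemma}

\begin{proof}
We first erase the edge near $\x^*$. Take a small square $Q=[-\delta,\delta]^2$ which meets $\Gamma$ only in the graph of $\varphi$. Below the graph, $a$ is a constant and $f$ is the restriction of a $C^1$ function. Define $(a_0,f_0)$ to equal this constant and this function on all of $Q$, and to equal $(a,f)$ outside $Q$. Since $\varphi(\pm\delta)>0$, no new discontinuity is created near the axis. Let $g_0$ and $u_0$ be the data and flux of $(a_0,f_0)$ in the direction $\theta^*$, which we now omit from the notation.

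Because $\x^*$ is simple, the implicit function theorem shows that a horizontal line at small height $y$ meets $\Gamma\setminus Q$ in a fixed finite number of points, which are $C^1$ functions of $y$. Between consecutive points, $a_0$ is constant and $f_0$ is a fixed $C^1$ function. Splitting the integrals \eqref{eq:R} and \eqref{eq:u} at these points shows that $g_0$ is $C^1$ near $0$, and that $u_0$ and $Da_0$ are $C^1$ near the origin. For $y\le0$ we have $g=g_0$, so for $y>0$
\begin{equation}\label{eq:background}
g(y)+g(-y)-2g(0)=g(y)-g_0(y)+o(y).
\end{equation}

The two transport equations and $\partial_tDa=-a$ give
\[
\partial_t\big(e^{-Da}(u-u_0)\big)=e^{-Da}\big(f-f_0-(a-a_0)u_0\big).
\]
At height $y>0$ the right side vanishes off the chord $[t_1,t_2]$. On the chord, $a-a_0=[a]$ and $Da=Da_0+[a](t_2-t)$, while $f-f_0$ is the restriction of a $C^1$ function $\psi$ with $\psi(0,0)=[f]$. Integrating along the line, we obtain
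\begin{equation}\label{eq:chord}
g(y)-g_0(y)=\int_{t_1}^{t_2}b(t,y)\,e^{-[a](t_2-t)}\dd t,
\qquad b=(\psi-[a]u_0)\,e^{-Da_0}.
\end{equation}
The function $b$ is $C^1$ near the origin. The pairs $(a,f)$ and $(a_0,f_0)$ agree almost everywhere on the axis, so $b(0,0)=c$ by \eqref{eq:N2}.

Both $-t_1$ and $t_2$ are asymptotic to $\sqrt{2y/\varphi''(0)}$. Hence $y=O(h^2)$ and $t_1+t_2=o(h)$. Uniformly on the chord, the integrand in \eqref{eq:chord} is therefore
\[
c+\partial_tb(0,0)\,t-c\,[a](t_2-t)+o(h).
\]
The second term integrates to $\partial_tb(0,0)\,h\,(t_1+t_2)/2=o(h^2)$. So the integral is $ch-\frac12c[a]h^2+o(h^2)$, and \eqref{eq:background} gives \eqref{eq:curved}.
\end{proof}

We turn to straight edges.

\begin{lemma}\label{lem:straight}
On any directed line, $R_af$ determines the two functions
\[
W_\pm=(u_+-u_-)\,E_\pm .
\]
If the line contains a straight edge, then at each point of the edge where $W_+\neq0$,
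\begin{equation}\label{eq:straight}
[a]=\frac{\mathrm{d}}{\mathrm{d}l}\log\frac{W_+(l)}{W_-(l)}.
\end{equation}
Moreover, $W_+$ does not vanish identically near any point of the edge where $N\ne0$.
\end{lemma}

\begin{proof}
For $\sigma,\tau\in\{+,-\}$, a ray which runs along side $\sigma$ of the axis up to $(l,0)$, and along side $\tau$ afterwards, would record
\[
G_{\sigma\tau}(l)=u_\sigma(l)E_\tau(l)+\int_l^\infty f_\tau(t)E_\tau(t)\dd t .
\]
All four values are limits of the data, by dominated convergence in \eqref{eq:R}. Indeed $G_{++}$ and $G_{--}$ are the limits of $g(y)$ as $y\to0^+$ and $y\to0^-$. Likewise $G_{-+}(l)$ and $G_{+-}(l)$ are the limits of $R_af$ along the lines through $(l,0)$ as their slope tends to $0^+$ and $0^-$. The data therefore determine
\[
G_{+\tau}-G_{-\tau}=W_\tau .
\]
On the open set where $W_+\ne0$ we have $W_+/W_-=E_+/E_-$, and \eqref{eq:straight} follows from \eqref{eq:upm}.

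Finally, on the edge we have $u_\pm'+a_\pm u_\pm=f_\pm$. If $W_+$ vanishes on an interval there, then $u_+=u_-$ on that interval. Subtracting the two equations gives $[f]=[a]u_\pm$, so $N=0$ on the interval by \eqref{eq:N2}.
\end{proof}

\subsection{Determination of the jumps of $a$}\label{sec:jumps}

\begin{lemma}\label{lem:jumps}
Let $(a,f)$ and $(\tilde a,\tilde f)$ be as in Theorem \ref{thm}, with $R_af=R_{\tilde a}\tilde f$, and let $\Gamma=\mathcal{B}\cup\tilde{\mathcal{B}}$. Then $[a]=[\tilde a]$ on every edge of $\Gamma$.
\end{lemma}

\begin{proof}
Fix an edge. Both jumps are constant along it, so one point suffices. If both are zero there is nothing to prove, so by symmetry assume $[a]\neq0$. By \eqref{eq:nc} we can choose a point $\x^*$ of the edge and a tangent $\theta^*$ with $N(\x^*,\theta^*)\neq0$. If the edge is curved, Lemma \ref{lem:simple} allows us to take $\x^*$ simple.

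If the edge is curved, Lemma \ref{lem:curved} applies to both pairs, with the same left side and the same $h$. Comparing coefficients as $h\to0$ gives $c=\tilde c$ and $c[a]=\tilde c[\tilde a]$. Since $c\neq0$, we get $[a]=[\tilde a]$.

If the edge is straight, Lemma \ref{lem:straight} shows that the two pairs have the same $W_\pm$, and that $W_+\neq0$ at some point of the edge. At that point \eqref{eq:straight} gives $[a]=[\tilde a]$.
\end{proof}

To recover the source we use the injectivity theorem of \cite{ABK,Novikov} in the following form (see the appendix).

\begin{proposition}\label{prop:known}
Let $a,f\in L^\infty(\R^2)$ be real and compactly supported. If $R_af=0$ on almost every line, then $f=0$ almost everywhere.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
The function $a-\tilde a$ is locally constant off $\Gamma$, and by Lemma \ref{lem:jumps} it has no jump across any edge. It therefore extends to a locally constant function on the plane minus the finitely many vertices. This set is connected and $a-\tilde a$ has compact support, so $a=\tilde a$ off $\Gamma$. Then $R_a(f-\tilde f)=0$ on almost every line, and $f=\tilde f$ almost everywhere by Proposition \ref{prop:known}.
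\end{proof}

\begin{remark}\label{rem:rec}
The same lemmas, with $\Gamma=\mathcal{B}$, reconstruct $a$ without prior knowledge of $\mathcal{B}$. On every directed line $W_\pm$ can be computed from the data, and \eqref{eq:straight} gives $a_+-a_-$ at all but finitely many points where $W_+\neq0$. Taking both directions together, such points are dense in each straight edge with $[a]\neq0$. This finds those edges and their jumps.

Next, call a line singular if, for one of its directions, the left side of \eqref{eq:curved} is not $o(y)$. The argument used for $g_0$ shows that a singular line contains a vertex or is tangent to an edge. By the proof of Lemma \ref{lem:simple}, an analytic arc of non-zero curvature therefore lies in $\mathcal{B}$ if all but countably many of its tangents are singular. Conversely, each curved edge with $[a]\ne0$ is such an arc, by Lemma \ref{lem:curved}. On these arcs $h$ is known, so \eqref{eq:curved} gives $c$ and then $[a]$. Adding the jumps along a path from infinity gives $a$.
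\end{remark}

\section{Conclusion}

The theorem of Holman and Richardson follows from the two formulas \eqref{eq:curved} and \eqref{eq:straight}. In each of them the non-cancellation condition serves only to justify one division. Analyticity is used only to split the union of two sets of boundaries into finitely many edges, and the rest of the proof needs only $C^2$ curves. We have not treated general smooth boundaries, for which such a splitting may fail, or edges along which $N$ vanishes identically in both directions.

\appendix
\section{Injectivity for known attenuation}

Proposition \ref{prop:known} is usually stated for more regular coefficients. For completeness we check that the known argument by holomorphic integrating factors \cite{ABK,Finch,Novikov}, in the form used by Salo and Uhlmann \cite{SU}, applies to bounded ones.

\begin{proof}[Proof of Proposition \ref{prop:known}]
Identify $\R^2$ with $\mathbb{C}$, put $X=\theta\cdot\nabla=e^{i\omega}\partial+e^{-i\omega}\bar\partial$, and write $v=\sum_kv_k(\x)e^{ik\omega}$ for Fourier series in $\omega$. In the sense of distributions, $(Xv)_k=\partial v_{k-1}+\bar\partial v_{k+1}$.

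The function $\rho=\frac12\big(Da(\x,-\theta)-Da(\x,\theta)\big)$ is real, bounded and odd in $\theta$, and $X\rho=a$. In polar coordinates one sees that $\rho_1$ is the convolution of $a$ with $1/(2\pi z)$, so $2\bar\partial\rho_1=a$. Let $w=2\sum_{k>0}\rho_ke^{ik\omega}$. Then $(Xw)_k=2(X\rho)_k=0$ for $k>0$, $(Xw)_0=a$, and $(Xw)_k=0$ for $k<0$. Thus $Xw=a$. For fixed $\x$, $w$ extends holomorphically to the unit disc, and the real part of the extension is the Poisson integral of $\rho$. Hence $e^{\pm w}$ are bounded and have no negative Fourier modes.

Since $R_af=0$, the flux $u$ vanishes for $\x$ outside a disc containing the supports. So $v=e^wu$ is square integrable, and the product rule along almost every line gives $Xv=e^wf$. It follows that $\partial v_{k-1}=-\bar\partial v_{k+1}$ for $k<0$. The symbols of $\partial$ and $\bar\partial$ have the same modulus, non-zero off the origin, so $\|v_{k-1}\|_{L^2}=\|v_{k+1}\|_{L^2}$ for $k<0$. As $\sum_k\|v_k\|_{L^2}^2<\infty$, we get $v_k=0$ for all $k\le0$. Then $u=e^{-w}v$ has only positive modes. Being real, $u$ is zero, and $f=Xu+au=0$.
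\end{proof}

\end{document}
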